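\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\newcommand{\D}{\mathcal{D}}
\newcommand{\wR}{\omega_{\Re}}
\newcommand{\wI}{\omega_{\Im}}
\newcommand{\avg}[1]{\langle #1\rangle}

\begin{document}

\title{Connection Between Black Hole Shadows and Quasinormal Modes Without Separability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the correspondence between shadows and quasinormal modes (QNMs) needs neither a Carter constant nor a separable wave equation. For a stationary black hole with a normally hyperbolic photon shell, we prove that the shadow edges seen from all directions form a copy of the shell with the same action integrals. No spatial symmetry is assumed. In the axisymmetric case the eikonal frequencies for every $m/l$ then follow from the shadows alone,
\begin{equation}\notag
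\wR\int_0^\pi h\!\left(\theta,\frac{m}{\wR}\right)d\theta=2\pi\left(l-|m|+\frac12\right),
\end{equation}
where $h(\theta,\xi)$ is the height of the shadow seen at inclination $\theta$, measured along the line $\alpha=-\xi/\sin\theta$. Conversely, the mean shadow area is $\pi$ times the mean of $(l/\wR)^2$ over $m$, and the far fields of the modes give the contour at each inclination. A nonseparable example shows that the eikonal frequencies alone cannot determine the shadow at a single inclination. For deformations of slowly rotating Kerr--de Sitter black holes we prove the corresponding counting laws for the exact scalar QNMs.
\end{abstract}
\maketitle

\section{Introduction}

The region just outside a black hole is now observed in two ways. Gravitational wave detectors record the ringdown of merger remnants \cite{LIGO}, which is described by quasinormal modes (QNMs), and the Event Horizon Telescope images the shadows of supermassive black holes \cite{EHT}. Both signals are governed by unstable bound photon orbits. A relation between them is most useful for testing gravity if it does not presuppose the form of the metric.

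For static spherical black holes such a relation is known. Cardoso et al.\ \cite{Cardoso} expressed the eikonal QNMs through the circular null geodesic, Stefanov et al.\ \cite{Stefanov} connected them with strong lensing, and Jusufi \cite{JusufiStatic} wrote the shadow radius as $\lim l/\wR$. In Ref.~\cite{Jusufi}, which is our starting point, Jusufi treated rotating metrics of Newman--Janis type. He obtained the half-width of the shadow seen from the equatorial plane from the modes $m=\pm l$. Yang \cite{Yang21}, building on Ref.~\cite{Yang12}, related the whole Kerr contour to modes with general $m/l$. Pedrotti and Vagnozzi \cite{PV} extended this to other rotating metrics, and argued that the conditions for the correspondence amount to separability of the Hamilton--Jacobi and Klein--Gordon equations.

Separability is lost under a generic deformation of Kerr. Without it, eikonal formulas have been found near the equatorial light rings \cite{PostKerr,Palomino} and for weakly deformed Schwarzschild black holes \cite{Chen}. They are written in terms of the orbits rather than the image. Grover and Wittig \cite{GW} showed that the shadow edge is traced by the unstable manifolds of periodic photon orbits (see also Ref.~\cite{FPO}). Dyatlov \cite{Dyatlov,DZ} proved that the least damped QNMs of perturbed Kerr--de Sitter black holes are counted by the symplectic volume of the photon shell, a volume that Shir and Hadar \cite{SH} have studied in detail for Kerr. To our knowledge, no general quantitative relation between the shadow and the spectrum has been given in the nonseparable case. The difficulty is that there is no Carter constant to carry information from the shell to the observer.

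Here we show that action integrals carry this information instead. The geometric results are exact under the assumptions of Sec.~II, which hold for small stationary deformations of Kerr at any subextremal spin. Individual frequencies are derived in the eikonal (WKB) approximation, as in Refs.~\cite{Jusufi,Yang21,PV}. The counting laws of Sec.~VII concern the exact modes and use no WKB ansatz.

In Sec.~II we define the shadow without separating variables. In Sec.~III we identify its edge with the photon shell, and in Sec.~IV we derive the relation to QNMs. Sections V and VI treat the Kerr black hole with its deformations and an explicit nonseparable example. Section VII deals with the exact wave equation, and Sec.~VIII concludes.

\section{Shadow of stationary black holes}

Consider a smooth black hole exterior with coordinates $(t,r,y)$, where $y=(\theta,\phi)\in S^2$. The metric is independent of $t$, and the slices of constant $t$ are spacelike. An ergoregion is allowed. Future directed null momenta satisfy $p_t=-H(x,p)$, with $H$ homogeneous of degree one in the spatial momentum. Light rays parametrized by $t$ are the orbits of the Hamiltonian vector field $Z$ of $H$, whose flow we write as $e^{tZ}$.

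We normalize the energy to $H=1$. On this five-dimensional surface the action form $\lambda=p_i\,dx^i$ obeys
\begin{equation}\label{reeb}
\lambda(Z)=1,\qquad \ker d\lambda=\mathbb{R}Z .
\end{equation}
Thus $\lambda$ is invariant under the flow. If each point $z$ is moved for its own time $T(z)$, then
\begin{equation}\label{shift}
\big(z\mapsto e^{T(z)Z}z\big)^*\lambda=\lambda+dT .
\end{equation}

With $\rho=1/r$, asymptotic flatness will mean
\begin{align}
g^{tt}&=-1+c_1\rho+O(\rho^2),& g^{rr}&=1+c_2\rho+O(\rho^2),\notag\\
g^{AB}&=\rho^2\hat g^{AB}+O(\rho^3),\label{af}
\end{align}
and $g^{tr},g^{tA},g^{rA}=O(\rho^2)$. Here $c_1,c_2$ are constants, $\hat g$ is the unit round metric, and $O(\rho^k)$ is $\rho^k$ times a function smooth in $(\rho,y)$ up to $\rho=0$. For an outgoing ray the null condition gives
\begin{equation}
p_r=1+c\rho+\rho^2U(\rho,y,p_A),
\end{equation}
with $c=-(c_1+c_2)/2$ and $U$ smooth near $\rho=0$. In terms of $r_*=r+c\ln r$ we have
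\begin{equation}\label{far}
\lambda=dr_*+p_A\,dy^A-U\,d\rho .
\end{equation}
The rays therefore solve Hamilton's equations for $(y,p_A)$ with time $\rho$ and Hamiltonian $U$, and these equations are regular at $\rho=0$. So is the equation for $t-r_*$, because $dt=\lambda$ along a ray.

We say that a ray escapes if it reaches $\rho=0$. A point $z$ on such a ray, taken at $t=0$, has a limit $P(z)=(y,p_A)\in T^*S^2$ and a retarded arrival time $u(z)=\lim(t-r_*)$. Both depend smoothly on $z$. By regularity of the equations, $P$ separates distinct rays and $\ker dP=\mathbb{R}Z$. Apply Eq.~\eqref{shift} with $T$ the time needed to reach a sphere of constant $r$, and let $r\to\infty$. This gives
\begin{equation}\label{P}
P^*\lambda_0=\lambda+du,\qquad \lambda_0=p_\theta\,d\theta+p_\phi\,d\phi .
\end{equation}

The point $y$ is the direction of the observer. The cotangent plane at $y$ is that observer's screen, with Bardeen's coordinates \cite{Bardeen}
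\begin{equation}
\alpha=-p_\phi/\sin\theta,\qquad \beta=p_\theta .
\end{equation}
Let $\D\subset T^*S^2$ consist of the rays that tend to the horizon when traced back. Its fiber over $y$ is the shadow seen from $y$, with area $A(y)$. The Liouville measure is $\sin\theta\,d\theta\,d\phi\,d\alpha\,d\beta$, so
\begin{equation}\label{volD}
\mathrm{Vol}\,\D=4\pi\avg{A},
\end{equation}
where $\avg{A}$ is the mean over all directions.

We make three assumptions.

(i) The trapped rays form a compact connected three-manifold $K\subset\{H=1\}$, the photon shell, which is normally hyperbolic. Specifically, it has one stable and one unstable normal direction, with rates at least $\nu>0$, while vectors tangent to $K$ grow at most like $e^{\nu|t|/10}$.

Invariant manifold theory \cite{HPS,Fenichel} then shows that the rays tending to $K$ in the past form a four-manifold $W\supset K$. It is fibered by unstable curves, with a projection $\Pi:W\to K$ that commutes with the flow. The point $\Pi(z)$ is the one whose past orbit is approached at the rate $\nu$ by that of $z$. The gap between the rates makes $K$, $W$ and $\Pi$ at least $C^3$.

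(ii) $W\setminus K$ has two components, and all rays of one of them, $W_+$, escape.

(iii) $\D$ is a bounded open set with boundary $P(W_+)$.

We call the shadows \emph{star-shaped} if, on every screen, each half-line from the origin crosses the edge once and transversally. This extra property is used only where stated. We verify it, together with (i)--(iii), in Sec.~V.

\section{Connection between the shadow and the photon shell}

We first show that moving along the unstable curves does not change the action form,
\begin{equation}\label{fiber}
\lambda|_W=\Pi^*(\lambda|_K).
\end{equation}
Statements of this kind are known from the theory of scattering maps \cite{DLS}, and the proof in our case is short. The difference $\delta$ of the two sides is a flow-invariant $C^1$ form on $W$. At points of $K$ it vanishes on $TK$. It also vanishes on an unstable vector $v$, since $d\Pi(v)=0$ and $\lambda(v)=\lambda(de^{-tZ}v)\to0$. Hence $|\delta|$ is bounded near $K$ by a constant times the distance to $K$. Along a past orbit in $W$ this distance is $O(e^{-\nu t/2})$, whereas tangent vectors to $W$ grow at most like $e^{\nu t/5}$. For every $v\in TW$ we get $\delta(v)=\delta(de^{-tZ}v)\to0$, which proves Eq.~\eqref{fiber}.

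The same comparison of rates shows that the invariant form $d\lambda$ pairs $TK$ to zero with both normal directions. Consequently Eq.~\eqref{reeb} remains true on $K$, and $\lambda\wedge d\lambda$ is a volume form there.

Next we select one point on each ray of $W_+$. Let $\tilde s$ be a defining function of $K$ in $W$, positive on $W_+$, and put $s=\int_0^T\tilde s\circ e^{tZ}dt$. For large $T$ we have $Zs=\tilde s\circ e^{TZ}-\tilde s>0$ on $W_+$ near $K$. A small positive level set of $s$ is therefore crossed once, transversally, by each ray of $W_+$. Since $(\Pi,s)$ are coordinates near $K$, this level set is the image of a section $\sigma:K\to W_+$ with $\Pi\circ\sigma=\mathrm{id}$.

The map $\Psi=P\circ\sigma$ is an injective immersion of the compact manifold $K$, and by (iii) its image is $\partial\D$. Pulling back Eq.~\eqref{P} by $\sigma$ and using Eq.~\eqref{fiber}, we obtain our basic result.

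\emph{Under (i)--(iii) there are a diffeomorphism $\Psi:K\to\partial\D$ and a function $\tau=u\circ\sigma$ on $K$ such that}
\begin{equation}\label{main}
\Psi^*\lambda_0=\lambda+d\tau .
\end{equation}

Every closed curve in the shell thus has the same action as its image in the shadow edges. Since $\Psi^*d\lambda_0=d\lambda$, trapped rays are mapped to the curves in $\partial\D$ tangent to $\ker d\lambda_0$. In particular, the shadows determine the period of every closed photon orbit, as the integral of $\lambda_0$ over the corresponding closed curve.

The volume of the shell follows by the Stokes argument used for fluxes in transition state theory \cite{MacKay}. Trapped photons of energy at most $E$ fill a four-dimensional cone over $K$, with symplectic volume $\mathcal V(E)=\frac12E^2\int_K\lambda\wedge d\lambda$. Because $d\tau\wedge d\lambda$ is exact, we have, up to orientation,
\begin{equation}
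\int_K\lambda\wedge d\lambda=\int_{\partial\D}\lambda_0\wedge d\lambda_0=2\,\mathrm{Vol}\,\D .
\end{equation}
With Eq.~\eqref{volD} this yields
\begin{equation}\label{vol}
\mathcal V(E)=4\pi\avg{A}E^2 .
\end{equation}

For star-shaped shadows the time parametrization can be recovered as well. Let $R(y,\hat p)$ be the distance from the origin to the edge in the screen direction $\hat p$, and define
\begin{equation}\label{F}
F(y,p)=\frac{\sqrt{\alpha^2+\beta^2}}{R(y,\hat p)} .
\end{equation}
Then $\partial\D=\{F=1\}$, and the Hamiltonian vector field $Z_F$ is characterized there by Eq.~\eqref{reeb} with $\lambda_0$ in place of $\lambda$. By Eq.~\eqref{main}, $\Psi_*Z=(1+Z\tau)Z_F$. The factor $1+Z\tau$ cannot vanish, and it equals one at a maximum of $\tau$, so it is positive.

The map $G(z)=e^{\tau(z)Z}z$ is therefore a monotonic bijection of each orbit of $K$. By Eq.~\eqref{shift} it pulls back $\lambda$ to $\lambda+d\tau$. It thus multiplies $\lambda\wedge d\lambda$ by $1+Z\tau>0$ and is a diffeomorphism. For $\Phi=\Psi\circ G^{-1}$ we find
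\begin{equation}\label{conj}
\Phi^*\lambda_0=\lambda,\qquad \Phi\circ e^{tZ}=e^{tZ_F}\circ\Phi .
\end{equation}
\emph{The motion of the trapped photons is canonically equivalent to the flow of $F$ on the sphere of observers.} When the edges are strongly convex, this is the geodesic flow of the Finsler metric whose unit cotangent disks are the shadows. The statement holds whether the motion on the shell is integrable or chaotic.

\section{Connection between shadows and QNMs}

From now on let $\partial_\phi$ be a Killing vector, unless stated otherwise. We do not assume circularity or equatorial reflection symmetry. The quantity $\xi=p_\phi$ is conserved, so it is preserved by $\Pi$, $P$, $\Psi$ and $\Phi$.

The identity $d\lambda(\partial_\phi,\cdot)=-d\xi$ shows that $\xi$ is critical on $K$ exactly where $Z$ is parallel to $\partial_\phi$, that is, on light rings. By Eq.~\eqref{reeb} their angular velocity is $1/\xi$. On a regular level set, $Z$ and $\partial_\phi$ are independent commuting fields, so each component is an invariant torus $T_\xi$. The shell is therefore integrable even when the surrounding flow is not. We take the level sets to be connected, as in Kerr. Otherwise each component is quantized separately.

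Consider a massless scalar field with $\omega=\wR-i\wI$, where $\wR>0$ is large and $\wI$ is bounded. Its WKB form is
\begin{equation}
\psi=e^{-i\omega t}\sum_jB_j\,e^{i\wR S_j},\qquad H(x,dS_j)=1 .
\end{equation}
The graphs of the $dS_j$ are the sheets of a Lagrangian manifold. For a QNM no ray may come from infinity or from the horizon, so this manifold lies in $W$ (compare Refs.~\cite{GS,Yang12,Holography}). Fixing the azimuthal number selects
\begin{equation}
\mathcal L_\xi=\Pi^{-1}(T_\xi),
\end{equation}
which is Lagrangian by Eq.~\eqref{fiber}. It has the topology $T^2\times\mathbb R$, and the phase on it is $\int\lambda$.

The transport equation says that the density $e^{-2\wI t}B^2k^t\sqrt{-g}\,d^3x$, with $k$ the ray momentum, is carried along by the flow. Choose a coordinate $s$ across $T_\xi$ in $\mathcal L_\xi$ with $\dot s=\gamma s$, where $\gamma$ is the Lyapunov exponent. Regular amplitudes behave as $s^n$ with $n=0,1,\dots$. The density $e^{-2\wI t}s^{2n}ds$, multiplied by the invariant measure of the torus, is conserved precisely when $\wI=(n+\frac12)\gamma$. This is the usual damping rate. The factor $s^n$ contributes no phase around the torus.

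The real part is fixed by requiring $\psi$ to be single valued on the two cycles of $\mathcal L_\xi$ \cite{Keller}. By Eq.~\eqref{main} we may evaluate their actions at infinity, on $\Psi(T_\xi)=\partial\D\cap\{p_\phi=\xi\}$. For $\xi\ne0$ this torus is the product of the $\phi$ circle and a simple closed curve in the $(\theta,\beta)$ plane. Let $h(\theta,\xi)$ be the length of the part of the line $\alpha=-\xi/\sin\theta$ that lies in the shadow at inclination $\theta$. The action of the curve is the area it encloses,
\begin{equation}\label{I}
I(\xi)=\oint\beta\,d\theta=\int_0^\pi h(\theta,\xi)\,d\theta .
\end{equation}

The Maslov indices are homotopy invariants and can also be read off at large $r$, where the caustics are the turning points in $\theta$. The index is $0$ for the $\phi$ circle and $2$ for a simple closed plane curve. For $\xi=0$ the two focal points on the axis replace the turning points and give the same index. The conditions are therefore $\wR\xi=m$ and $\wR I(\xi)=2\pi(j+\frac12)$, with integers $m$ and $j\ge0$. With the usual label $l=j+|m|$ we arrive at
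\begin{equation}\label{BS}
\wR\int_0^\pi h\!\left(\theta,\frac{m}{\wR}\right)d\theta=2\pi\left(l-|m|+\frac12\right).
\end{equation}
Higher WKB orders add terms $O(1/l)$. No metric function or spin parameter appears in this equation.

Read in the other direction, Eq.~\eqref{BS} gives
\begin{equation}\label{inverse}
\int_0^\pi h(\theta,\xi)\,d\theta=2\pi\lim_{\substack{l\to\infty\\ m/\wR\to\xi}}\frac{l-|m|}{\wR}.
\end{equation}
Two black holes of this class thus have the same eikonal real parts if and only if their integrated shadow heights agree for all $\xi$.

The shadow at one inclination is contained in the shape of the modes. By Eq.~\eqref{far}, their far field is
\begin{equation}\label{pattern}
\psi\simeq\frac{e^{-i\omega(t-r_*)+im\phi}}{r}\sum_j\hat B_j(\theta)\,e^{i\wR\int\beta_jd\theta},
\end{equation}
where the $\beta_j(\theta)$ are the points at which the line $\alpha=-\xi/\sin\theta$ meets the edge. If $k_j(\theta)$ are the local polar wave numbers of the radiation pattern, the points
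\begin{equation}\label{contour}
(\alpha,\beta)=\frac{1}{\wR}\left(-\frac{m}{\sin\theta},\,k_j(\theta)\right)
\end{equation}
trace out the contour seen from $\theta$ as $m/l$ varies.

For the rest of this section let the shadows be star-shaped. The left side of Eq.~\eqref{BS} is the area of the slice $p_\phi=m$ of $\{F\le\wR\}$. It increases with $\wR$, so there is a unique solution $\wR^{lm}$. Treat $m$ and $l-|m|$ as continuous variables and drop the $\frac12$. The region $\wR\le1$ then has area $\int I\,d\xi/2\pi=\avg{A}/\pi$. In the variables $l$ and $\mu=m/l$ the area element is $l\,dl\,d\mu$, so the same area is $\frac12\int_{-1}^1(l/\wR)^2d\mu$. Therefore
\begin{equation}\label{sumrule}
\frac{\avg{A}}{\pi}=\lim_{l\to\infty}\frac{1}{2l+1}\sum_{m=-l}^{l}\left(\frac{l}{\wR^{lm}}\right)^2 ,
\end{equation}
which extends $R_s=\lim l/\wR$ to rotating black holes.

The result of Ref.~\cite{Jusufi} corresponds to the two ends of the range of $\xi$. The extreme values $\xi_-<0<\xi_+$ are attained on light rings, and Eq.~\eqref{BS} gives $l/\wR^{l,\pm l}\to|\xi_\pm|$. Every point of every shadow satisfies $\xi_-\le-\alpha\sin\theta\le\xi_+$. The typical radius $\bar R_s$, defined as half the horizontal width, thus obeys
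\begin{equation}\label{width}
\bar R_s(\theta)\sin\theta\le\lim_{l\to\infty}\frac l2\left(\frac{1}{\wR^{l,l}}+\frac{1}{\wR^{l,-l}}\right).
\end{equation}
Suppose that the metric is symmetric under $\theta\to\pi-\theta$ and that each extremum is attained on a single ring. The image of that ring is then a reflection invariant circle, so it lies at $\theta=\pi/2$, $\beta=0$. Equality holds for the equatorial observer, and this is Jusufi's formula.

In this symmetric case we also obtain the next term. Let $R_c^\pm$ be the radius of curvature of the equatorial shadow at its tip $\alpha=-\xi_\pm$. Let $\alpha_\pm(\theta)$ be the position of that tip at inclination $\theta$, and put $\kappa_\pm=-\partial_\theta^2(|\alpha_\pm|\sin\theta)$ at $\theta=\pi/2$. If the extremum is nondegenerate, then to second order in $\beta$ and $\vartheta=\theta-\pi/2$ the edge is
\begin{equation}
|\xi_\pm-\xi|=\frac{(\beta-q\vartheta)^2}{2R_c^\pm}+\frac{\kappa_\pm\vartheta^2}{2}
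\end{equation}
for some constant $q$. This ellipse has area $2\pi|\xi_\pm-\xi|\sqrt{R_c^\pm/\kappa_\pm}$. At fixed $l-|m|$, Eq.~\eqref{BS} becomes
\begin{equation}\label{tip}
\wR=\frac{1}{|\xi_\pm|}\left[|m|+\left(l-|m|+\frac12\right)\sqrt{\frac{\kappa_\pm}{R_c^\pm}}\right]
\end{equation}
up to terms $O(1/l)$.

\section{Kerr black hole and its deformations}

For Kerr with $|a|<M$, assumption (i) is proved in Ref.~\cite{Dyatlov}, following Ref.~\cite{WZ} for small $a$. A ray arriving at $(\theta,\alpha,\beta)$ has the radial potential
\begin{equation}
(r^2+a^2+a\alpha\sin\theta)^2-\Delta\left[\beta^2+(\alpha+a\sin\theta)^2\right],
\end{equation}
with $\Delta=r^2-2Mr+a^2$. The two halves of $W$ move outward and inward from a double root, which gives (ii) and (iii). The ray is dark when
\begin{equation}
\sqrt{\Delta}\sqrt{\beta^2+(\alpha+a\sin\theta)^2}<r^2+a^2+a\alpha\sin\theta
\end{equation}
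for all $r$ outside the horizon. Each of these inequalities defines a convex set containing the origin. The shadow is therefore an open convex neighborhood of the origin, and it is star-shaped.

Let $\eta(\xi)$ be the Carter constant of the spherical orbit with angular momentum $\xi$. Then
\begin{equation}
h(\theta,\xi)=2\sqrt{\eta(\xi)+a^2\cos^2\theta-\xi^2\cot^2\theta}
\end{equation}
where the root is real, and $h=0$ elsewhere. Equation~\eqref{BS} reduces to the angular Bohr--Sommerfeld condition of Refs.~\cite{Yang12,Yang21,PV}.

At a light ring of radius $r_0$ one has
\begin{gather}
|\xi|=\frac{r_0+3M}{2}\sqrt{\frac{r_0}{M}},\qquad \xi^2-a^2=3r_0^2,\notag\\
|\eta'(\xi)|=\frac{4\sqrt{M}\,r_0^{3/2}}{r_0-M},
\end{gather}
with $R_c=|\eta'|/2$ and $\kappa=2(\xi^2-a^2)/|\eta'|$. The level spacing in Eq.~\eqref{tip} is then
\begin{equation}
\frac{1}{|\xi|}\sqrt{\frac{\kappa}{R_c}}=\frac{\sqrt3\,(r_0-M)}{r_0(r_0+3M)},
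\end{equation}
which is the known polar frequency of the ring (see, for example, Ref.~\cite{Palomino}). For $a=0$ we have $I=2\pi(b-|\xi|)$ with $b=3\sqrt3M$, so $\wR=(l+\frac12)/b$. Equation~\eqref{vol} gives $d\mathcal V/dE=216\pi^2M^2E$, the value found by direct integration in Ref.~\cite{SH}.

We now show that the assumptions survive deformation. Choose $r_1$ close to the horizon and $r_2$ large. In Kerr, every radial turning point with $r\le r_1$ is a strict maximum, and every one with $r\ge r_2$ is a strict minimum. Consider any smooth stationary perturbation that preserves Eq.~\eqref{af} and is small, with sufficiently many derivatives, for $r\ge r_1$. Near infinity, smallness refers to the coefficients in Eq.~\eqref{af}. We also require that the turning point property below $r_1$ be kept, which is automatic if the perturbation vanishes there.

The trapped set of the perturbed metric satisfies (i), and compact parts of $W$ vary continuously in $C^1$ (Ref.~\cite{HPS} and Sec.~3.6 of Ref.~\cite{Dyatlov}). Each half of $W$ has a compact cross section. In Kerr one of them reaches $\rho=0$ and the other passes below $r_1$. These are open conditions, so (ii) persists.

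To check (iii), trace a ray back from infinity. It may pass below $r_1$, in which case it is dark. It may end up moving outward beyond $r_2$, in which case it is bright. Otherwise it tends to $K$ and belongs to $W_+$. The dark and bright sets are open and nonempty. The construction of $\Psi$ used only (i) and (ii), so $P(W_+)$ is a closed connected hypersurface. Its complement has at most two components. These must be the dark and bright sets, and each has boundary $P(W_+)$. The dark set is bounded, since it lies in the image under $P$ of the compact set $\{H=1,\ r=r_2,\ \dot r\ge0\}$. Finally, being star-shaped is an open condition on $\partial\D$ in $C^1$.

\section{A nonseparable black hole}

Let $f=1-2M/r$ and $V=f/r^2$, and consider
\begin{equation}\label{model}
ds^2=-\frac{f\,dt^2}{1+2\epsilon V(r)w(r)Y(y)}+\frac{dr^2}{f}+r^2d\Omega^2 .
\end{equation}
Here $Y$ is a smooth function on the sphere. The profile $w$ is smooth, has compact support in $r>2M$, and equals a constant $w_0$ near $r=3M$. We impose no field equations. For small $\epsilon$ the metric is covered by Sec.~V.

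With $L^2=p_\theta^2+p_\phi^2/\sin^2\theta$, the null condition reads
\begin{equation}
f^2p_r^2+VQ=1,\qquad Q=L^2-2\epsilon wY .
\end{equation}
The angular variables enter only through $Q$, so along any ray
\begin{equation}
dQ=-2\epsilon w'Y\,dr .
\end{equation}
The would-be Carter constant is thus not conserved. The shell is $r=3M$, $p_r=0$, $Q=b^2$, and the rays leaving it start with $Q=b^2$. At infinity $Q=\alpha^2+\beta^2$. The edge of the shadow therefore satisfies the exact relation
\begin{equation}\label{R2}
R^2=b^2-2\epsilon\int w'Y\,dr ,
\end{equation}
where the integral is taken along the critical ray. To first order in $\epsilon$ we may use the Schwarzschild ray. It moves over a great circle and, at radius $r$, lies behind the observer's direction by the angle
\begin{equation}
\zeta(r)=\int_r^\infty\frac{b\,dr}{r^2\sqrt{1-b^2V}} .
\end{equation}

Let us first compute the spectrum from the shadows for $Y=P_2(\cos\theta)$. Denote by a bar the mean over a great circle with $\xi/b=\mu$, so that $\overline Y=(1-3\mu^2)/4$. A shift along the circle does not change this mean, and $\int w'dr=-w_0$. Hence Eq.~\eqref{R2} gives $\overline{\delta R^2}=2\epsilon w_0\overline Y$. On the circle $b\,d\theta/\beta$ is the element of arc, so
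\begin{equation}
\delta I=\oint\frac{\delta R^2}{2\beta}\,d\theta=\frac{2\pi\epsilon w_0\overline Y}{b}.
\end{equation}
Equation~\eqref{BS} now yields
\begin{equation}\label{split}
\wR=\frac{l+\frac12}{b}\left[1-\frac{\epsilon w_0}{4b^2}(1-3\mu^2)+O(\epsilon^2)\right],
\end{equation}
with $\mu\simeq m/l$.

This can be checked without the shadows. At leading eikonal order, the condition $Q=b^2$ on the shell is the eigenvalue problem $-\nabla^2_{S^2}S=\wR^2(b^2+2\epsilon w_0Y)S$. First-order perturbation theory with
\begin{equation}
\avg{lm|P_2|lm}=\frac{l(l+1)-3m^2}{(2l-1)(2l+3)}
\end{equation}
reproduces Eq.~\eqref{split} at large $l$.

Next take $w_0=0$, with $w\ge0$ nonzero and supported where $\zeta<\pi/2$. The metric is then exactly Schwarzschild near the shell, so the real and imaginary parts of the eikonal frequencies are those of Schwarzschild. The mean of $Y$ over directions on the screen is $P_2(\cos\theta)P_2(\cos\zeta)$. Integrating Eq.~\eqref{R2} by parts, we find
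\begin{equation}\label{Atheta}
A(\theta)=\pi b^2+3\pi\epsilon P_2(\cos\theta)\int w\sin2\zeta\,d\zeta+O(\epsilon^2),
\end{equation}
where the integral is positive. The area now depends on the inclination, although Eq.~\eqref{vol} fixes its mean to be exactly $27\pi M^2$. Hence no general formula can give the shadow at one inclination from the eikonal frequencies alone. The integral over $\theta$ in Eq.~\eqref{inverse} cannot be removed.

Finally, keep this $w$ and take $Y=\cos\theta$. On a ray leaving an equatorial light ring, $z=\cos\theta$ obeys $d^2z/d\zeta^2+z=\epsilon w/b^2$ to first order. The ray arrives at
\begin{equation}
\cos\theta=\frac{\epsilon}{b^2}\int w\sin\zeta\,d\zeta+O(\epsilon^2),
\end{equation}
which is nonzero for small $\epsilon\neq0$. These rays give the only edge points with $|\xi|=b$. The equatorial observer therefore sees $\bar R_s<b$, while the right side of Eq.~\eqref{width} equals $b$. The equality of Ref.~\cite{Jusufi} can thus fail without reflection symmetry, whereas Eq.~\eqref{BS} continues to hold.

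\section{Wave equation}

We now relate the shadows to the exact solutions of $\Box_g\psi=0$. The required spectral theory is available for a positive cosmological constant. Let $g$ be a smooth stationary metric sufficiently close to Schwarzschild--de Sitter, with $0<9\Lambda M^2<1$, on a region extending slightly beyond both horizons. This includes slowly rotating Kerr--de Sitter black holes and their small deformations. The QNMs are the frequencies of mode solutions that are smooth across the future horizons, counted with multiplicity. We use two published results.

(a) Let $\nu_{\min}$ and $\nu_{\max}$ be the extreme normal expansion rates of the shell. Suppose $\nu_{\max}<2\nu_{\min}$, which holds here because the two rates coincide for Schwarzschild--de Sitter. Fix $\Gamma$ slightly below $\nu_{\min}$, and call a mode \emph{fundamental} if $0\le\wI\le\Gamma$. The number of fundamental modes with $0\le\wR\le E$ is $\mathcal V(E)/(2\pi)^2+o(E^2)$ (Theorem 3 of Ref.~\cite{Dyatlov}).

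(b) The QNMs are discrete. Their total multiplicity in a bounded region with none on its boundary is unchanged by sufficiently small stationary perturbations of the metric (Sec.~2.7 of Ref.~\cite{Vasy} and Sec.~5.1 of Ref.~\cite{HV}).

Fix $r_1<3M<r_2$ between the horizons, and place the observers on $r=r_2$. A ray is called dark if, traced back, it leaves the region $r_1<r<r_2$ through $r_1$. Let $P$ be the value of $(y,p_A)$ at the outward crossing of $r_2$, and let $u$ be the crossing time. Equation~\eqref{P} follows directly from Eq.~\eqref{shift}. The unperturbed shadows are disks centered at the origin, and the argument of Sec.~V gives (i)--(iii) and star-shapedness. All of Sec.~III therefore applies. Combining (a) with Eq.~\eqref{vol} gives, \emph{without any spatial symmetry},
\begin{equation}\label{weyl}
N(E)=\frac{\avg{A}}{\pi}E^2+o(E^2),
\end{equation}
where $N(E)$ is the number of fundamental modes with $0\le\wR\le E$.

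For axisymmetric $g$ we can resolve this count in $m$. Let $N(E;\xi_1,\xi_2)$ count those modes that also satisfy $\xi_1E\le m\le\xi_2E$. We claim that
\begin{equation}\label{joint}
\lim_{E\to\infty}\frac{N(E;\xi_1,\xi_2)}{E^2}=\frac{1}{2\pi}\int_{\xi_1}^{\xi_2}\!d\xi\int_0^\pi h(\theta,\xi)\,d\theta .
\end{equation}

The idea is to apply (a) in rotating frames. In coordinates regular on the horizons, replace $\phi$ by $\phi-\Omega t$. For $|\Omega|\le\Omega_0$, with $\Omega_0>0$ small, the resulting metric $g_\Omega$ is still covered by (a) and (b). Its QNMs are exactly the numbers $\omega-m\Omega$, and its Hamiltonian is $H-\Omega p_\phi$. The trapped rays, their symplectic form and their expansion rates are unchanged.

We first show that all but finitely many fundamental modes satisfy $|\wR|>\Omega_0|m|$. Fix $\Omega_*\in[-\Omega_0,\Omega_0]$. Choose a bounded open region that contains the segment from $0$ to $-i\Gamma$ and has no QNM of $g_{\Omega_*}$ on its boundary. It contains finitely many QNMs. They move as $\omega-m\Omega$, so they remain inside for $\Omega$ near $\Omega_*$, and by (b) no others enter. Finitely many such neighborhoods cover $[-\Omega_0,\Omega_0]$. Hence only finitely many fundamental modes have $\wR=m\Omega$ for some $\Omega$ in this interval, as required. For the others, $\wR-m\Omega$ has the sign of $\wR$.

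Let $\mathcal M_E$ be the measure on the $(x_1,x_2)$ plane that gives weight $E^{-2}$ to $(\wR/E,m/E)$ for each fundamental mode with $\wR>\Omega_0|m|$. Let $\mathcal M$ be the image of the Liouville measure of $T^*S^2$, divided by $(2\pi)^2$, under $(F,p_\phi)$. By Eq.~\eqref{conj}, the homogeneous extension of $\Phi$ is symplectic and takes $(H,p_\phi)$ to $(F,p_\phi)$. Applying (a) to $g_\Omega$, we find that the number of these modes with $\wR-m\Omega\le E$ is asymptotic to $C_\Omega E^2$, where
\begin{equation}
C_\Omega=\mathcal M\{x_1-\Omega x_2\le1\}.
\end{equation}
Integration by parts then gives, for every $s>0$ and $|\Omega|\le\Omega_0$,
\begin{equation}
\int e^{-s(x_1-\Omega x_2)}d\mathcal M_E\to\frac{2C_\Omega}{s^2}=\int e^{-s(x_1-\Omega x_2)}d\mathcal M .
\end{equation}
The last equality holds because $\mathcal M$ is homogeneous of degree two.

The moment generating functions of the finite measures $e^{-x_1}\mathcal M_E$ thus converge to that of $e^{-x_1}\mathcal M$ in a neighborhood of the origin. By the continuity theorem \cite{Curtiss}, applied to each linear combination of $x_1$ and $x_2$, the measures converge weakly. The rectangle $[0,1]\times[\xi_1,\xi_2]$ has a boundary of $\mathcal M$-measure zero, so its $\mathcal M_E$-measure tends to
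\begin{equation}
\frac{\mathrm{Vol}\left(\D\cap\{\xi_1\le p_\phi\le\xi_2\}\right)}{(2\pi)^2}=\frac{1}{2\pi}\int_{\xi_1}^{\xi_2}I(\xi)\,d\xi .
\end{equation}
This proves Eq.~\eqref{joint}. It is the law obtained by summing Eq.~\eqref{BS} over $l$ and $m$, and it shows that the exact spectrum determines the integrated shadow heights.

\section{Conclusion}

We have proved that the shadow edges of a stationary black hole satisfying (i)--(iii) reproduce its photon shell together with the action integrals, Eq.~\eqref{main}. For star-shaped shadows they reproduce the full motion on the shell, Eq.~\eqref{conj}. With axisymmetry, Eq.~\eqref{BS} gives the real parts of the eikonal QNMs from the shadows, and Eqs.~\eqref{inverse}, \eqref{contour} and \eqref{sumrule} give the converse. The equatorial formula of Ref.~\cite{Jusufi} and the separable quantization condition behind Refs.~\cite{Yang21,PV} are special cases. The role of the Carter constant in those works is to relate the views from different inclinations. Without it, one view no longer follows from the eikonal frequencies, as Eq.~\eqref{Atheta} shows.

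Equation~\eqref{BS} is a WKB result, and we have not proved an error bound for individual exact frequencies. The exact statements \eqref{weyl} and \eqref{joint} are counting laws, established near Schwarzschild--de Sitter. Our assumptions exclude extremal black holes and shadows with fractal edges. The wave results concern scalar fields, and need not extend to gravitational perturbations in theories where these do not follow null geodesics \cite{KS}.

\end{document}
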